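\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conc}[thm]{Conclusion}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\Qp{\mathbb Q_p}
\def\Zp{\mathbb Z_p}
\def\Fq{\mathbb F_q}
\def\OO{\mathcal O}
\def\TT{\mathbb T}
\def\ZZ{\mathcal Z}
\def\KK{\mathcal K}
\def\GL{\mathrm{GL}}
\def\ind{\mathrm{ind}}
\def\Ind{\mathrm{Ind}}
\def\pr{\mathrm{pr}}
\def\gr{\operatorname{gr}}
\def\supp{\operatorname{supp}}
\def\nn{\mathfrak n}
\def\jj{\mathfrak j}

\begin{document}
\title[Universal supersingular quotients for split groups]{On the universal mod $p$ supersingular quotients for split reductive groups over an unramified $F/\Qp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

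\begin{abstract}
Let $F/\Qp$ be unramified and let $\mathbf G$ be a split reductive group with connected center, for instance $\GL_n$. We compute a basis for the pro-$p$ Iwahori invariants of the universal supersingular mod $p$ representation of $\mathbf G(F)$ attached to a Serre weight in the lowest alcove. The weight is assumed mildly regular if $F\neq\Qp$ and generic if $F=\Qp$. This extends theorems of Breuil and Hendel from $\GL_2$ to arbitrary rank. For $F\neq \Qp$ the basis consists of Hecke translates of finitely many explicit vectors, indexed by products of distinct simple reflections. For $F=\Qp$ we determine exactly which of these translates are leading terms of invariants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime, $F/\Qp$ a finite extension and $k=\overline{\mathbb F}_p$. The irreducible admissible $k$-representations of a reductive group over $F$ have been classified in terms of the supersingular ones \cite{BL}, \cite{Her2}, \cite{AHHV}. For a split group, a supersingular representation is, up to a twist, a quotient of a universal module $\pi_\sigma$. This module is obtained by compactly inducing a Serre weight $\sigma$ and killing the non-central spherical Hecke operators.

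Every non-zero subrepresentation of $\pi_\sigma$ has a non-zero vector fixed by the pro-$p$ Iwahori subgroup $I(1)$, so a basic problem is to compute $\pi_\sigma^{I(1)}$. Breuil \cite{Br} did this for $\GL_2(\Qp)$, where the space has dimension two, and deduced that $\pi_\sigma$ is irreducible. For $\GL_2(F)$ with $F\neq\Qp$ the space is infinite dimensional. Explicit bases were found for generic $\sigma$ by Schein \cite{Sch} in the totally ramified case and by Hendel \cite[Theorem 1.2]{Hen} in general. The Iwahori--Hecke model was later used to treat a quotient of $\pi_\sigma$ \cite{AJ} and the weights of dimension $1$ and $q$ \cite{CJS}.

All of these are computations on the Bruhat--Tits tree, and we know of no such basis for a simple group of higher rank. The closest result is due to Feng, Lee, Li, McDonald and Reddy \cite{FLLMR}. They show by global methods that for $\GL_n(F)$, with $n\geq3$ and $F$ unramified, $\pi_\sigma$ is not admissible when $\sigma$ lies deep in one of certain ``special'' alcoves. Their argument does not give a basis, and does not cover the lowest alcove.

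Here we compute $\pi_\sigma^{I(1)}$ in every rank and every type, for unramified $F$ and weights in the lowest alcove.

\subsection{Overview and main results}
From now on $F$ is unramified of degree $f$, with ring of integers $\OO$ and residue field $\Fq\subset k$. Let $\mathbf G$ be a split connected reductive group over $\Zp$, not a torus, whose center $\mathbf Z$ is a torus. Fix a Borel subgroup $\mathbf{TN}$, with positive roots $\Phi^+$, simple roots $\alpha_i$ and simple reflections $s_i\in W$ for $i\in\Delta$. Let $\rho$ be half the sum of the positive roots, $w\cdot\lambda=w(\lambda+\rho)-\rho$, and let $h$ be the largest Coxeter number of a simple factor. We let the central elements $\nu(p)$ act trivially, that is, we work with
\[G=\mathbf G(F)/\{\nu(p):\nu\in X_*(\mathbf Z)\},\qquad K=\mathbf G(\OO),\qquad N=\mathbf N(F),\qquad N_0=\mathbf N(\OO).\]
The subgroups $I$ and $I(1)$ of $K$ are the preimages of $\mathbf{TN}(\Fq)$ and $\mathbf N(\Fq)$. The lattice $X=X_*(\mathbf T)/X_*(\mathbf Z)$ has a basis $(\omega_i)$ dual to $(\alpha_i)$. Put $\omega_S=\sum_{i\in S}\omega_i$, $t^\nu=\nu(p)\in G$ and $N_\nu=t^\nu N_0t^{-\nu}$.

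Let $\sigma=\bigotimes_{j=0}^{f-1}L(\lambda_j)\circ\mathrm{Fr}^j$ be the Serre weight with highest weight $\lambda=(\lambda_j)\in X^*(\mathbf T)^f$ and highest weight vector $v^+$. We assume that it lies in the lowest alcove:
\begin{equation}\tag{A}
0<\langle\lambda_j+\rho,\beta^\vee\rangle<p\quad\text{for all $j$ and all }\beta\in\Phi^+.
\end{equation}
We also assume the appropriate one of the following conditions:
\begin{align}
&\text{if $f>1$: for each $i\in\Delta$, we have $\langle\lambda_j,\alpha_i^\vee\rangle>0$ for at least two values of $j$;}\tag{B}\\
&\text{if $f=1$: we have $2h-2<\langle\lambda,\beta^\vee\rangle<p-2h+1$ for all $\beta\in\Phi^+$.}\tag{B$'$}
\end{align}
The compact induction $V=\ind_K^G\sigma$ is spanned by symbols $g\otimes v$, where $g\kappa\otimes v=g\otimes\kappa v$ for $\kappa\in K$. Its endomorphism algebra is a polynomial ring in operators $T_i$, $i\in\Delta$ \cite{Her1}, and the universal supersingular quotient is
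\[\pi=\pi_\sigma=V\Big/\sum_{i\in\Delta}T_iV.\]

We label the $I(1)$-orbits on $G/K$ by the set $\ZZ=\delta+X$, where $\delta=\omega_\Delta/h$. No root takes an integer value on $\ZZ$, so $z=\delta+\mu\in\ZZ$ is uniquely of the form $w_zz^+$ with $w_z\in W$ and $z^+$ dominant. Choose lifts $\dot w\in K$ of the elements of $W$, with $\dot 1=1$, and set
\[g_z=t^\mu\dot w_z,\qquad S(z)=\{i\in\Delta:\alpha_i(z^+)>1\},\qquad N^z=N\cap g_z^{-1}I(1)g_z\supseteq N_0 .\]

\begin{defn}\label{def:inv}
For $u=(u_j)\in W^f$, let $\ell(u)=\sum_j\ell(u_j)$ and let $\supp u$ be the set of $i\in\Delta$ such that $s_i$ occurs in a reduced word for some $u_j$. We call $u$ \emph{Boolean} if $\ell(u)=|\supp u|$, that is, if no $s_i$ is used twice.

Let $u$ be Boolean with support $S$. For $i\in S$ let $j(i)$ be the index such that $s_i$ occurs in $u_{j(i)}$, and define integers $m_i$ by $\lambda_j-u_j\cdot\lambda_j=\sum_{j(i)=j}m_i\alpha_i$. Let $x_i:N_0\to\Fq$ be the $\alpha_i$-coordinate modulo $p$. For $z\in\ZZ$ with $S(z)\subseteq S$ put
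\[P_u=\prod_{i\in S}x_i^{\,p^{j(i)}m_i},\qquad
\theta_u=\sum_{n\in N_0/N_{\omega_S}}nt^{\omega_S}\otimes P_u(n)v^+,\qquad
\theta_{u,z}=\sum_{n\in N^z/N_0}g_zn\,\theta_u ,\]
where the last sum is over any fixed set of representatives.
\end{defn}

\begin{thm}\label{thm:main}
Let $(u,z)$ run over the pairs with $u\in W^f$ Boolean, $z\in\ZZ$ and $S(z)\subseteq\supp u$.
\begin{enumerate}
\item If $f>1$, the images of the elements $\theta_{u,z}$ form a basis of $\pi^{I(1)}$.
\item If $f=1$, then $\pi^{I(1)}$ has a basis indexed by those pairs $(u,z)$ which satisfy
\begin{equation}\tag{$*$}
S(z+w_zu\omega_i)\not\subseteq\supp u\quad\text{for every }i\in\supp u .
\end{equation}
The vector with index $(u,z)$ is the image of $\theta_{u,z}$ plus terms supported on $I(1)$-orbits of smaller cardinality.
\end{enumerate}
In both cases $I$ acts on the vector with index $(u,z)$ through the character $w_z(u\cdot\lambda)$.
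\end{thm}
\begin{proof}[Outline of the proof]
The leading terms of the $T_i$ (Proposition \ref{prop:T}) give a filtration of $\pi$ whose graded pieces are induced from finitely many $N_0$-modules $Q_S$. Kostant's theorem bounds $Q_S^{N_0}$ (Proposition \ref{prop:bound}), and the monomials $P_u$ attain the bound (Proposition \ref{prop:Q}). If $f>1$, the lower terms of the $T_i$ vanish on all the vectors involved, and (1) follows in Section \ref{sec:f>1}. If $f=1$ they do not vanish. In that case we compute the action of the $T_i$ on the relevant part of $H^*(I(1),V)$ (Proposition \ref{prop:cone}) and deduce (2) in Section \ref{sec:f=1}.
\end{proof}

\begin{conc}\label{conc:main}
\begin{enumerate}
\item The space $\pi^{I(1)}$ is finite dimensional if and only if $F=\Qp$ and all simple factors of $\mathbf G$ have type $A_1$. In all other cases $\pi$ is not admissible.
\item If $\langle\lambda_j+\rho,\beta^\vee\rangle<p-1$ for all $j$ and $\beta$, then $\mathrm{End}_G(\pi)=k$.
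\end{enumerate}
\end{conc}
This is proved in Section \ref{sec:conc}.

\begin{exmpl}
Put $a_{i,j}=\langle\lambda_j+\rho,\alpha_i^\vee\rangle$. For $\GL_2$ the non-constant $P_u$ are the $x^{p^j(r_j+1)}$, where $r_j+1=a_{1,j}$. Up to scalars, the corresponding $\theta_{u,z}$ are Hendel's elements $s_n^{p^j(r_j+1)}$ and $\beta s_n^{p^j(r_j+1)}$. None of them satisfies $(*)$, in agreement with Breuil's theorem.

For $\GL_3$ the monomials $P_u$ are $1$, the $x_i^{p^ja_{i,j}}$, and
\[x_1^{p^ja_{1,j}}x_2^{p^{j'}a_{2,j'}}\ \ (j\ne j'),\qquad \big(x_1^{a_{1,j}+a_{2,j}}x_2^{a_{2,j}}\big)^{p^j},\qquad \big(x_1^{a_{1,j}}x_2^{a_{1,j}+a_{2,j}}\big)^{p^j}.\]
For $\GL_3(\Qp)$, condition $(*)$ holds for the six pairs with $u=1$. It holds for $u=s_1,s_2$ exactly when $(\alpha_1+\alpha_2)(z^+)>1$, and it fails for $u=s_1s_2,s_2s_1$. So the basis consists of six vectors and twelve infinite sequences.
\end{exmpl}

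We owe an essential tool to Gro\ss e-Kl\"onne \cite{GK}. He filtered the Koszul complex of the $T_i$ by small $N_0$-equivariant complexes and, for $F=\Qp$, proved that these are exact by means of a group version of Kostant's theorem. The exactness statements in Propositions \ref{prop:bound} and \ref{prop:fil} follow his strategy. Our concern is the invariants of the cokernels and the question of lifting them to $\pi$. The passage from $\theta_u$ to $\theta_{u,z}$ is modeled on \cite{Sch} and \cite{Hen}.

Hendel's theorem also covers ramified fields. We do not treat these, nor weights in other alcoves. Remark \ref{rem:ram} explains what goes wrong there.

\subsection{Notations and preliminaries}
Let $\TT\subset K$ be the Teichm\"uller lift of $\mathbf T(\Fq)$, so that $I=\TT I(1)$. A tuple $(\nu_j)\in X^*(\mathbf T)^f$ also denotes the character $\prod_j\nu_j^{p^j}$ of $\TT$. We write $M_\psi$ for the $\psi$-eigenspace of a $\TT$-module $M$. The group opposite to $N$ is $N^-$.

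For $A\subseteq\Delta$, let $\mathbf L_A$ be the standard Levi subgroup with simple roots $A$, let $W_A$ be its Weyl group, and put $\mathbf P_A^-=\mathbf L_A\mathbf N^-$ and $N_{0,A}=N_0\cap\mathbf L_A(F)$. Let $\sigma_A\subseteq\sigma$ be the sum of the $\mathbf T^f$-weight spaces whose weights differ from $\lambda$ by combinations of roots of $\mathbf L_A^f$, and let $\pr_A:\sigma\to\sigma_A$ be the projection along the other weight spaces. We recall from \cite[\S2]{Her2} that $\sigma_A$ is the Serre weight of $\mathbf L_A(\Fq)$ with highest weight $\lambda$. It is the space of invariants of the unipotent radical of $\mathbf L_A\mathbf N(\Fq)$, and $\pr_A$ identifies it with the coinvariants of the opposite radical. In particular $\sigma^{N_0}=kv^+$. We write $\pr_\varnothing(v)=\epsilon(v)v^+$ and $\pr^i=\pr_{\Delta\setminus\{i\}}$.

Let $\sigma^{(j)}\subseteq\sigma$ be the tensor product of the $j$-th factor with the highest weight lines of the other factors. As an $N_0$-module it is the Serre weight with highest weight $(0,\dots,\lambda_j,\dots,0)$, which again satisfies (A).

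We have $G=\coprod_{z\in\ZZ}I(1)g_zK$, and accordingly $V=\bigoplus_zR_z$ as an $I$-module. The group $g_z^{-1}I(1)g_z$ is the product of $T(1)=\mathbf T(\OO)\cap I(1)$ and the root groups $\mathbf N_\beta(p^{\lceil-\beta(z^+)\rceil}\OO)$. Hence
\begin{equation}\label{eq:J}
J_z:=K\cap g_z^{-1}I(1)g_z=N_0\,T(1)\prod_{\beta\in\Phi^+}\mathbf N_{-\beta}(p^{\lceil\beta(z^+)\rceil}\OO)\subseteq I(1),
\end{equation}
and $g_z^{-1}I(1)g_z/J_z=N^z/N_0$. It follows that $I(1)g_zK/K$ and $I(1)g_zI(1)/I(1)$ both have $q^{|z|}$ elements, where
\[|z|=\sum_{\beta\in\Phi^+}\lfloor\beta(z^+)\rfloor .\]
For dominant $\nu\in X$ we have $g_{z+w_z\nu}=g_zt^\nu$, $|z+w_z\nu|=|z|+\langle2\rho,\nu\rangle$, and
\begin{equation}\label{eq:ind}
g_z^{-1}R_{z+w_z\nu}=\bigoplus_{n\in N^z/N_0}nR_{\delta+\nu}=\Ind_{N_0}^{N^z}R_{\delta+\nu}.
\end{equation}

\section{Properties of the Hecke operators and of $N_0$-cohomology}
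\subsection{The action of the $T_i$, the generators of $\mathrm{End}_G(V)$}
With $t_i=t^{\omega_i}$, the operator $T_i$ is defined by
\begin{equation}\label{eq:T}
T_i(g\otimes v)=\sum_{\kappa\in K/(K\cap t_iKt_i^{-1})}g\kappa t_i\otimes\pr^i(\kappa^{-1}v).
\end{equation}

\begin{prop}\label{prop:T}
\begin{enumerate}
\item The component $T_i^+:R_z\to R_{z+w_z\omega_i}$ of $T_i$ is given, for $g\in I(1)g_z$, by
\begin{equation}\label{eq:T+}
T_i^+(g\otimes v)=\sum_{n\in N_0/N_{\omega_i}}gnt_i\otimes\pr^i(n^{-1}v).
\end{equation}
All other components of $T_i|_{R_z}$ land in spaces $R_{z'}$ with $|z'|<|z+w_z\omega_i|$.
\item Suppose that $v=v^+$, or that $f>1$ and $v\in\sigma^{(j)}$ for some $j$. Then the right side of \eqref{eq:T+} equals $T_i(g\otimes v)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The set $Kt_iK$ is the disjoint union of the $I(1)t^\nu K$ for $\nu\in W\omega_i$. The terms of \eqref{eq:T} with $\nu=\omega_i$ give \eqref{eq:T+}. For any other $\nu$,
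\[|\delta+\nu|=\langle2\rho,\omega_i\rangle-\#\{\beta\in\Phi^+:\beta(\nu)<0\}<\langle2\rho,\omega_i\rangle .\]
The set $I(1)g_zI(1)t^\nu K/K$ has at most $q^{|z|+|\delta+\nu|}$ elements, and so does each orbit in it.

(2) The reduction of $K\cap t_iKt_i^{-1}$ is $\mathbf P^-_{\Delta\setminus\{i\}}(\Fq)$. So in the remaining terms we may take $\kappa\equiv n\dot y$ modulo $p$, with $n\in N_0$, $y\in W$ and $y\omega_i\ne\omega_i$. By (B) or (B$'$) there is $j'$ such that $\langle\lambda_{j'},\alpha_i^\vee\rangle>0$ and the $j'$-th factor of $v$ is a highest weight vector. The $j'$-th factor of $\kappa^{-1}v$ then has weight $y^{-1}\lambda_{j'}$. Now $\omega_i-y\omega_i$ is a non-negative combination of simple coroots in which $\alpha_i^\vee$ occurs. Thus $\langle\lambda_{j'}-y^{-1}\lambda_{j'},\omega_i\rangle>0$, and $\pr^i(\kappa^{-1}v)=0$.
\end{proof}

Let $C(N_0)$ be the space of locally constant functions $N_0\to k$. The group $N_0$ acts by left translation, and $a\in\TT$ acts by $(a\varphi)(n)=\lambda(a)\varphi(a^{-1}na)$. The map $v\mapsto(n\mapsto\epsilon(n^{-1}v))$ is equivariant and injective on $\sigma^{N_0}$, so it identifies $\sigma$ with a submodule of $C(N_0)$. It sends $v^+$ to the constant function $1$. For dominant $\nu$ put
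\[C_\nu=C_\nu(\sigma)=\{\varphi\in C(N_0): \text{ for all $g\in N_0$, the function $n\mapsto\varphi(gt^\nu nt^{-\nu})$ is in $\sigma$}\}.\]
Thus $C_\nu=\Ind_{N_\nu}^{N_0}\sigma$, where $N_\nu$ is identified with $N_0$ by conjugation.

\begin{lem}\label{lem:model}
\begin{enumerate}
\item There are $N_0\TT$-isomorphisms $R_{\delta+\nu}\simeq C_\nu$ under which $T_i^+$ becomes an inclusion $C_\nu\subseteq C_{\nu+\omega_i}$, and $\theta_u$ becomes $P_u\in C_{\omega_S}$.
\item For $A\subseteq\Delta$, the union $C^A=\bigcup_{m\geq0}C_{m\omega_{\Delta\setminus A}}$ equals $\Ind_{N_{0,A}}^{N_0}\sigma_A$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Send $\phi\in R_{\delta+\nu}$ to the function $n\mapsto\epsilon(v_n)$, where $nt^\nu\otimes v_n$ is the component of $\phi$ at $nt^\nu K$. The component of $T_i^+\phi$ at $nt^\nu t_iK$ is $nt^\nu t_i\otimes\pr^i(v_n)$, and $\epsilon\circ\pr^i=\epsilon$.

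(2) The induced module consists of the $\varphi$ such that every $\varphi(g\,\cdot)|_{N_{0,A}}$ lies in $\sigma_A$. It contains $C^A$, because $t^{\omega_{\Delta\setminus A}}$ centralizes $N_{0,A}$ and restriction to $N_{0,A}$ induces $\pr_A$ on $\sigma$. Conversely, write $N_0=N_{0,A}\ltimes U$, with $U$ in the unipotent radical of $\mathbf L_A\mathbf N$. The functions in $\sigma_A\subseteq\sigma$ are right $U$-invariant, and any $\varphi$ is right invariant under $t^\nu Ut^{-\nu}$ for $\nu=m\omega_{\Delta\setminus A}$ with $m$ large. So an element of the induced module lies in such a $C_\nu$.
\end{proof}

\subsection{A toolbox for computations with invariants}\label{sec:tool}
We use three standard facts.

\smallskip
\noindent\textbf{Exactness.} Consider a bounded complex of smooth $k$-representations of a pro-$p$ group, or of locally nilpotent modules over a nilpotent Lie algebra. If its hypercohomology vanishes in negative degrees, then it is exact in negative degrees. Indeed, its lowest non-zero cohomology module has non-zero invariants.

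\smallskip
\noindent\textbf{Lazard's theory.} Let $J$ be a $p$-valued group of finite rank, and let $\jj$ be its graded Lie algebra modulo $p$-th powers, tensored with $k$. Then $\gr k[[J]]=U(\jj)$ \cite[III.2.3.3]{La}. The dual filtration on the locally constant functions on $J$ is increasing and exhaustive, with finite dimensional steps. For a finite dimensional filtered module $M$, filtering the continuous cochains gives a convergent spectral sequence
\begin{equation}\label{eq:Laz}
H^*(\jj,\gr M)\Longrightarrow H^*(J,M),
\end{equation}
functorial for maps of pairs $(J,M)$ that respect the filtrations (see also \cite{So}). Moreover $J$ is a Poincar\'e group \cite[V.2.5.8]{La}. Hence $H^{\dim J}(J,k)$ is a line, and corestriction from an open subgroup is bijective in this degree \cite[I.4.5]{Se}.

Conjugation by $t^{\omega_\Delta}$ embeds $N_0$ in the first congruence subgroup of $K$, and this gives $N_0$ a $p$-valuation. The resulting Lie algebra is $\nn=\mathrm{Lie}(\mathbf N_k)^f$, graded by height. We write $\nn_A$ for that of $N_{0,A}$. An algebraic representation of $(\mathbf{TN})_k^f$, such as $\sigma$, is an $N_0$-module via $n\mapsto(\mathrm{Fr}^j\bar n)_j$. If we filter it by the height of the weights, the graded module is the same space with its natural $\nn$-action.

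\smallskip
\noindent\textbf{Kostant's theorem.} Under (A), the $L(\lambda_j)$ are Weyl modules, and $H^b(\nn_A,\sigma_A)$ has a basis of classes $\kappa_u$ of weight $u\cdot\lambda$, for $u\in W_A^f$ with $\ell(u)=b$. This is \cite{Ko} in characteristic zero. In characteristic $p$ it follows from \cite[Theorem 2.1]{PT} and the K\"unneth formula. The class $\kappa_u$ is represented by a vector of weight $u\lambda$ times the wedge product of the duals of the root vectors in $\nn\cap u\nn^-$. In particular, for $A'\subseteq A$, restriction followed by $\pr_{A'}$ sends $\kappa_u$ to $\kappa_u$ if $\supp u\subseteq A'$, and to $0$ otherwise. We also recall from \cite{Ko} that $\Phi^+\cap w\Phi^-$ is the only subset of $\Phi^+$ with sum $\rho-w\rho$.

\begin{lem}\label{lem:Kos}
Under {\rm(A)}, the $\TT$-module $H^b(N_{0,A},\sigma_A)$ is the direct sum of the characters $u\cdot\lambda$, for $u\in W_A^f$ with $\ell(u)=b$.
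\end{lem}
\begin{proof}
For $F=\Qp$ see \cite[\S7]{GK}. In general, \eqref{eq:Laz} shows that the cohomology is a subquotient of this sum, so a lower bound on its dimension suffices. Lift $\sigma_A$ to a tensor product $M$ of Galois twists of Weyl modules over $\OO$. The dimension is at least that of $H^b(N_{0,A},M[1/p])$ over $F$. By \cite[V.2.4.10]{La}, this is the space of $N_{0,A}$-invariants in the Lie algebra cohomology. The action there is trivial, since it comes from an algebraic action of a connected group with zero derivative. Kostant's theorem in characteristic zero now gives the bound.
\end{proof}

\begin{lem}\label{lem:exp}
Let $u=s_{i_1}\cdots s_{i_l}$ be a reduced word for a Boolean element with support $S$, where $s_i$ lies in the factor $j(i)$ of $W^f$. Put $a_i=a_{i,j(i)}$.
\begin{enumerate}
\item Each $m_i$ equals $\langle\lambda_{j(i)}+\rho,\beta^\vee\rangle$ for some $\beta\in\Phi^+$. Hence $0<m_i<p$ and $p^{j(i)}m_i<q-1$.
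\item Let $u'$ be Boolean with the same support and the same function $j(\cdot)$. If its exponents satisfy $m_i'\leq m_i$ for all $i$, then $u'=u$.
\item Let $E_i\in\nn$ be the root vector for $\alpha_i$ in the factor $j(i)$. Then $E_u=E_{i_1}^{m_{i_1}}\cdots E_{i_l}^{m_{i_l}}$ lies in $U(\nn)E_i^{a_i}$ for every $i\in S$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply the reflections to $\lambda+\rho$ one at a time. This gives the first claim of (1), and the inequalities follow from (A), and from (B$'$) if $f=1$. It also gives
\begin{equation}\label{eq:rec}
m_{i_r}=a_{i_r}+\sum_{r'>r}c(i_r,i_{r'})\,m_{i_{r'}},
\end{equation}
where $c(i,i')=-\langle\alpha_{i'},\alpha_i^\vee\rangle\geq0$ if $j(i)=j(i')$, and $c(i,i')=0$ otherwise.

We prove (2) by induction on $l$, for any $\lambda$ with $a_i>0$ for all $i\in S$. For $i=i_l$ we have $m_i'\leq m_i=a_i$. By \eqref{eq:rec} for $u'$, all letters to the right of $s_i$ in $u'$ commute with $s_i$. Remove $s_i$ from the right of $u$ and $u'$, and replace $\lambda$ by $s_i\cdot\lambda$. The remaining exponents are unchanged and the remaining $a_{i'}$ do not decrease, so the induction applies.

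Part (3) is Verma's classical computation. Let $i=i_r$ and let $Y$ be the product of the factors of $E_u$ to the right of $E_i^{m_i}$. By the Serre relations and \eqref{eq:rec}, $(\mathrm{ad}\,E_i)^eY=0$ for $e>m_i-a_i$. Now use $E_i^{m_i}Y=\sum_e\binom{m_i}{e}\big((\mathrm{ad}\,E_i)^eY\big)E_i^{m_i-e}$.
\end{proof}

\section{Computation of $I(1)$-invariants}
\subsection{Invariants in the quotients $Q_S$}
To an increasing family of modules $(M_D)_{D\subseteq S}$ we attach its \emph{cube complex}. It has $M_D$ in degree $|D|-|S|$, and its differential is the signed sum of the inclusions. Let $\KK_S$ be the cube complex of $(C_{\omega_D})_{D\subseteq S}$, and let
\[Q_S=Q_S(\sigma)=H^0(\KK_S)=C_{\omega_S}\Big/\sum_{i\in S}C_{\omega_{S\setminus\{i\}}}.\]

\begin{prop}\label{prop:bound}
Assume only {\rm(A)}. Then $\KK_S$ is a resolution of $Q_S$. The $\TT$-module $Q_S^{N_0}$ embeds in the direct sum of the characters $u\cdot\lambda$, for $u$ Boolean with support $S$.
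\end{prop}
\begin{proof}
Shapiro's lemma identifies every $H^*(N_0,C_\nu)$ with $\mathsf H=H^*(N_0,\sigma)$. The inclusion $C_\nu\subseteq C_{\nu+\omega_i}$ is induced from $C_0\subseteq C_{\omega_i}$, so it defines an endomorphism $\phi_i$ of $\mathsf H$ that does not depend on $\nu$. The $\phi_i$ commute with each other and with $\TT$. As $\mathsf H$ is finite dimensional, $\mathsf H=\bigoplus_{A\subseteq\Delta}\mathsf H_A$, where $\phi_i$ is nilpotent on $\mathsf H_A$ for $i\in A$ and invertible for $i\notin A$.

Taking the direct limit in Lemma \ref{lem:model}(2) gives $\bigoplus_{A'\subseteq A}\mathsf H_{A'}\simeq H^*(N_{0,A},\sigma_A)$. By Lemma \ref{lem:Kos} and induction on $A$, the module $\mathsf H^b_A$ is the sum of the $u\cdot\lambda$ with $\supp u=A$ and $\ell(u)=b$. In particular $\mathsf H_A^b=0$ for $b<|A|$.

In the spectral sequence for the $N_0$-hypercohomology of $\KK_S$, the term $E_2^{-a,b}$ is the $a$-th Koszul homology of $(\phi_i)_{i\in S}$ on $\mathsf H^b$. Only the $\mathsf H_A$ with $A\supseteq S$ contribute, and for these $a\leq|S|\leq|A|\leq b$. So there are no terms of negative total degree, and $\KK_S$ is a resolution. The only term of total degree zero is a submodule of $\mathsf H_S^{|S|}$, which gives the bound on $Q_S^{N_0}$.
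\end{proof}

Fix a Boolean $u$ with support $S$. For $c=(c_i)_{i\in S}$ with $0\leq c_i\leq m_i$, put $P^c=\prod_ix_i^{p^{j(i)}c_i}\in C_{\omega_S}$. We order the tuples $c$ componentwise. Since the $x_i$ are homomorphisms, $(n-1)P^c$ is a combination of the $P^{c'}$ with $c'<c$, for every $n\in N_0$.

\begin{lem}\label{lem:lower}
If $c<m$, there is $j$ such that $P^c\in\sum_{i\in S}C_{\omega_{S\setminus\{i\}}}(\sigma^{(j)})$.
\end{lem}
\begin{proof}
Choose $j$ such that $c$ and $m$ differ on $S'=\{i:j(i)=j\}$. Write $P^c=P'P''$, where $P'$ collects the variables indexed by $S'$.

We claim that $P'$ vanishes in $Q_{S'}(\sigma^{(j)})$. If not, take a minimal $c'\leq c|_{S'}$ such that $\prod_{i\in S'}x_i^{p^jc_i'}$ is non-zero there. This element is $N_0$-invariant. Apply Proposition \ref{prop:bound} to the weight $(0,\dots,\lambda_j,\dots,0)$. Since $(\alpha_i)_i:\TT\to(\Fq^\times)^\Delta$ is surjective, there is a Boolean $u'$ with support $S'$ whose data $j'(i),m_i'$ for that weight satisfy
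\[p^jc_i'\equiv p^{j'(i)}m_i'\pmod{q-1}\qquad(i\in S').\]
By Lemma \ref{lem:exp}(1), both sides lie in $[0,q-1)$, with $c_i'<p$ and $0<m_i'<p$. Hence $j'(i)=j$ and $m'=c'<m|_{S'}$. This contradicts Lemma \ref{lem:exp}(2), applied to $u_j$.

Thus $P'\in\sum_{i\in S'}C_{\omega_{S\setminus\{i\}}}(\sigma^{(j)})$. For $i\in S'$ the function $P''$ is right invariant under $N_{\omega_{S\setminus\{i\}}}$, so multiplication by $P''$ preserves each summand.
\end{proof}

\begin{lem}\label{lem:nonzero}
The image of $P_u$ in $Q_S$ is non-zero.
\end{lem}
\begin{proof}
For $D\subseteq S$ put $M_D=C^{\Delta\setminus D}\supseteq C_{\omega_D}$. We show that $P_u\notin\sum_{i\in S}M_{S\setminus\{i\}}$. Give these spaces the filtration induced from $C(N_0)$, whose graded module is the graded dual of $U(\nn)$.

We first compute $\gr C^A$. The space $C^A$ is the orthogonal complement of $k[[N_0]]\mathfrak a$, where $\mathfrak a\subseteq k[[N_{0,A}]]$ is the annihilator of $\epsilon\in\sigma_A^*$. The lowest weight vector $\epsilon$ generates $\sigma_A^*$ over $U(\nn_A)$, because $\lambda$ is restricted. Hence $\gr\mathfrak a$ is its annihilator in $U(\nn_A)$. An ordered basis of $N_0$ that ends with one of $N_{0,A}$ shows that $k[[N_0]]$ is filtered topologically free over $k[[N_{0,A}]]$. Therefore $\gr C^A$ is the graded dual of $U(\nn)\otimes_{U(\nn_A)}\sigma_A^*$, and $H^*(\nn,\gr C^A)=H^*(\nn_A,\sigma_A)$.

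Now consider the cube complex of $(\gr M_D)$. By Kostant's theorem, the first page of its hypercohomology spectral sequence is a direct sum over $u'\in W^f$. The summand for $u'$ has a line at each $D$ disjoint from $\supp u'$, and isomorphisms between these lines. It is acyclic unless $S\subseteq\supp u'$, and in that case it sits in total degree $\ell(u')-|S|\geq0$. So the graded cube complex is exact in negative degrees. Exactness in degree $-1$ implies that the last differential of the filtered complex is strict, that is,
\[\gr\sum_{i\in S}M_{S\setminus\{i\}}=\sum_{i\in S}\gr M_{S\setminus\{i\}}.\]

Since $E_i^{a_i}\epsilon=0$, the space $\gr M_{S\setminus\{i\}}$ is orthogonal to $U(\nn)E_i^{a_i}$. By Lemma \ref{lem:exp}(3), the right side is orthogonal to $E_u$.

On the other hand, the span of the $P^c$, under right translation, is an algebraic representation of $(\mathbf{TN})_k^f$ on which $E_i$ acts as the derivative with respect to $x_i^{p^{j(i)}}$. The function $P_u$ is the matrix coefficient $n\mapsto(nP_u)(1)$. So it has filtration degree at most $\sum m_i$, and its symbol in this degree takes the value $\prod m_i!\neq0$ on $E_u$.
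\end{proof}

\begin{prop}\label{prop:Q}
The $P_u$, for $u$ Boolean with support $S$, form a basis of $Q_S^{N_0}$. The group $\TT$ acts on $P_u$ through $u\cdot\lambda$.
\end{prop}
\begin{proof}
The character is read off from the definition. The $P_u$ are invariant by Lemma \ref{lem:lower} and non-zero by Lemma \ref{lem:nonzero}. Their characters are distinct by Lemma \ref{lem:exp}(1),(2), so they are independent. They span by Proposition \ref{prop:bound}.
\end{proof}

\subsection{A filtration of $\pi$}
Let $\KK$ be the Koszul complex of the $T_i$ on $V$. It has $Ve_D$ in degree $-|D|$, for $D\subseteq\Delta$, and $H^0(\KK)=\pi$. We call $z+w_z\omega_D$ the \emph{apex} of the summand $R_ze_D$. By Proposition \ref{prop:T}(1), the differential is the sum of a part that preserves the apex, given by the $T_i^+$, and a part that strictly lowers $|\text{apex}|$.

Call $\Omega\subseteq\ZZ$ \emph{initial} if $z\in\Omega$ and $|z'|<|z|$ imply $z'\in\Omega$. The summands with apex in such an $\Omega$ form an $I$-subcomplex $\KK_\Omega$. Let $\pi_\Omega$ be the image of $\bigoplus_{z\in\Omega}R_z$ in $\pi$. Note that every $z^*\in\ZZ$ is uniquely of the form
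\[z^*=z+w_z\omega_S\quad\text{with }S(z)\subseteq S,\]
and then $S=S(z^*)$ and $w_z=w_{z^*}$.

\begin{prop}\label{prop:fil}
For initial $\Omega$, the complex $\KK_\Omega$ is a resolution of $\pi_\Omega$. Suppose that $\Omega'=\Omega\sqcup\{z^*\}$ is also initial, and write $z^*=z+w_z\omega_S$ as above. Then the $\theta_{u,z}$ with $\supp u=S$ have linearly independent images in $\pi_{\Omega'}/\pi_\Omega$. These images have $\TT$-characters $w_z(u\cdot\lambda)$, and their span contains $(\pi_{\Omega'}/\pi_\Omega)^{I(1)}$.
\end{prop}
\begin{proof}
The summands with apex $z^*$ are the $R_{z+w_z\omega_D}e_{S\setminus D}$, $D\subseteq S$. By \eqref{eq:ind} and Lemma \ref{lem:model},
\[\KK_{\Omega'}/\KK_\Omega\simeq g_z\Ind_{N_0}^{N^z}\KK_S,\]
which is exact in negative degrees by Proposition \ref{prop:bound}. Adding one apex at a time, we see that $\KK_\Omega$ and $\KK/\KK_\Omega$ are exact in negative degrees. Hence $H^0(\KK_\Omega)=\pi_\Omega$ and $\pi_{\Omega'}/\pi_\Omega\simeq g_z\Ind_{N_0}^{N^z}Q_S$. By Proposition \ref{prop:Q}, the $\theta_{u,z}$ form an eigenbasis for the invariants of this module under the subgroup $g_zN^zg_z^{-1}$ of $I(1)$.
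\end{proof}

\subsection{A basis for the space $\pi^{I(1)}$ when $f>1$}\label{sec:f>1}
\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
An element of $C_\nu(\sigma^{(j)})\subseteq R_{\delta+\nu}$ is a sum of terms $nt^\nu\otimes v$ with $v\in\sigma^{(j)}$. By Proposition \ref{prop:T}(2), $T_i$ and $T_i^+$ agree on it. So Lemma \ref{lem:lower} shows that $(n-1)\theta_u\in\sum_iT_iV$ for all $n\in N_0$.

Extend $P_u$ to $I(1)$ through $I(1)\to\mathbf N(\Fq)$, and put $t=t^{\omega_S}$. By \eqref{eq:J}, the group $I(1)\cap tKt^{-1}$ fixes $t\otimes v^+$, and $P_u$ is right invariant under it. Thus
\[\theta_u=\sum_{g\in I(1)/(I(1)\cap tKt^{-1})}gt\otimes P_u(g)v^+ ,\]
which shows that $\theta_u$ is fixed by the kernel of $I(1)\to\mathbf N(\Fq)$. Therefore the image of $\theta_u$ in $\pi$ is $I(1)$-invariant.

In particular this image is $J_z$-invariant. Since $N^z/N_0=g_z^{-1}I(1)g_z/J_z$, the image of $\theta_{u,z}$ is $I(1)$-invariant, and it has character $w_z(u\cdot\lambda)$. Enumerate $\ZZ$ so that $|z|$ is non-decreasing. By Proposition \ref{prop:fil} and induction, the $\theta_{u,z}$ with $z+w_z\omega_{\supp u}$ in an initial segment $\Omega$ form a basis of $\pi_\Omega^{I(1)}$. The $\pi_\Omega$ exhaust $\pi$.
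\end{proof}

\section{The invariants for $F=\Qp$}
In this section $f=1$ and (B$'$) holds.

\subsection{The cohomology of a single orbit}
\begin{lem}\label{lem:gen}
Let $y,y'\in W$, and let each of $\eta,\eta'$ be a sum of distinct roots. If $y\lambda+\eta$ and $y'\lambda+\eta'$ define the same character of $\TT$, then $y=y'$ and $\eta=\eta'$.
\end{lem}
\begin{proof}
A sum of distinct roots is a sum of two weights of the Weyl module of highest weight $\rho$. So its pairing with any coroot is at most $2h-2$ in absolute value. By (B$'$), both $\lambda+y^{-1}\eta$ and $\lambda+y'^{-1}\eta'$ lie in the open fundamental alcove of $W\ltimes(p-1)\mathbb Z\Phi$. The difference of the two given weights lies in $\mathbb Z\Phi\cap(p-1)X^*(\mathbf T)$, which equals $(p-1)\mathbb Z\Phi$ because $\mathbf Z$ is a torus. The lemma follows, since the affine Weyl group acts simply transitively on alcoves.
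\end{proof}

As $p>h+1$, the group $I(1)$ has a $p$-valuation taking the value $e+\beta(\delta)$ on a generator of $\mathbf N_\beta(p^e\Zp)$ \cite{LS}. We use it for all subgroups $J=T(1)\prod_{\beta\in\Psi}\mathbf N_\beta(p^{e_\beta}\Zp)$ of $I(1)$. By the commutator relations, $\jj=\mathfrak t\oplus\bigoplus_{\beta\in\Psi}\jj_\beta$ is graded by the root lattice, with $\mathfrak t=\jj_0$ central and each $\jj_\beta$ a line. In particular, by \eqref{eq:Laz}, the characters of $\TT$ in $H^*(J,k)$ are sums of distinct roots.

\begin{lem}\label{lem:local}
Let $J=J_z$, let $y,w\in W$, and put $\psi=y\lambda+y\rho-w\rho$ and $d=\ell(y)+\ell(w)$.
\begin{enumerate}
\item We have $H^b(J,\sigma)_\psi=0$ for $b<d$.
\item If $y\in W_A$, then restriction and $\pr_A$ give $H^*(J,\sigma)_\psi\simeq H^*(J\cap\mathbf P_A^-(F),\sigma_A)_\psi$.
\item Suppose that $d=\ell(w^{-1}y)$, and put $N'=wNw^{-1}\cap yN^-y^{-1}$. Then restriction and the functional $v\mapsto\epsilon(\dot y^{-1}v)$ give $H^d(J,\sigma)_\psi\simeq H^d(J\cap N',k)\simeq k$.
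\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:J}, $\jj=\nn\oplus\mathfrak c$, where $\mathfrak c=\mathfrak t\oplus\bigoplus_{\beta\in\Phi^-}\jj_\beta$. Filter the cochain complex $\bigwedge\nn^*\otimes\sigma\otimes\bigwedge\mathfrak c^*$ by the degree of the last factor, and then by the height of its weight. This gives a spectral sequence from $H^*(\nn,\sigma)\otimes\bigwedge\mathfrak c^*$ to $H^*(\jj,\sigma)$.

The weights of the first page are $y'\lambda+(y'\rho-\rho)+\sum_{\beta\in D}\beta$, with $y'\in W$ and $D\subseteq\Phi^+$. Here $y'\rho-\rho$ is a sum of distinct negative roots, and $y\rho-w\rho$ is also a sum of distinct roots. By Lemma \ref{lem:gen}, such a weight gives $\psi$ only if $y'=y$ and $D$ has sum $\rho-w\rho$. So the $\psi$-part of the first page is
\begin{equation}\label{eq:page}
\kappa_y\otimes\bigwedge_{\beta\in\Phi^-\cap w\Phi^+}\jj_\beta^*\otimes\bigwedge\mathfrak t^* .
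\end{equation}
It begins in degree $d$, so (1) follows from \eqref{eq:Laz}.

The Lie algebra of $J\cap\mathbf P_A^-(F)$ is $\nn_A\oplus\mathfrak c$. The same computation for it again gives \eqref{eq:page}. A map of spectral sequences that is bijective on the first page is bijective on the abutment. Applying this to the sequence above and then to \eqref{eq:Laz} proves (2).

In (3), the set $w\Phi^+\cap y\Phi^-$ of roots of $N'$ is contained in $(\Phi^+\cap y\Phi^-)\sqcup(\Phi^-\cap w\Phi^+)$. Both sets have $d$ elements, so they are equal. Put $J'=T(1)(J\cap N')$, with Lie algebra $\mathfrak t\oplus\nn'$, and take coefficients in the character $y\lambda$. By Lemma \ref{lem:gen}, the $\psi$-part of the Lie algebra cochain complex is $\bigwedge^d\nn'^*\otimes\bigwedge\mathfrak t^*$. The explicit cocycle for $\kappa_y$ shows that \eqref{eq:page} maps isomorphically onto it. As before, $H^*(J,\sigma)_\psi\simeq H^*(J',y\lambda)_\psi$. Similarly, $H^*(J\cap N',y\lambda)_\psi$ is just the line in the top degree $d$. The pro-$p$ group $T(1)$ acts trivially on this line, so the Hochschild--Serre spectral sequence gives (3).
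\end{proof}

Now fix $w\in W$ and a Boolean $u\in W$ with support $S$, and put
\[l=|S|,\qquad y=wu,\qquad\psi=w(u\cdot\lambda)=y\lambda+y\rho-w\rho .\]
By Lemma \ref{lem:gen}, the character $\psi$ determines $w$ and $u$. Define
\[\mathcal D=\{z\in\ZZ:\beta(z)>0\text{ for all }\beta\in w\Phi^+\cap y\Phi^+\},\qquad d(z)=\ell(w_z^{-1}y)+\ell(w_z^{-1}w).\]
Counting separating walls shows that $d(z)\geq l$, with equality exactly when $z\in\mathcal D$. In that case $w^{-1}w_z$ is an initial segment of a reduced word for $u$. Hence
\begin{equation}\label{eq:fix}
w_z^{-1}y\in W_S\quad\text{and}\quad w_z\omega_i=y\omega_i\qquad(z\in\mathcal D,\ i\notin S).
\end{equation}
Shapiro's lemma and conjugation by $g_z$ identify $H^*(I(1),R_z)_\psi$ with $H^*(J_z,\sigma)_{w_z^{-1}\psi}$. So Lemma \ref{lem:local} applies to this space, with the pair $(w_z^{-1}y,w_z^{-1}w)$.

\begin{lem}\label{lem:orbit}
The space $H^b(I(1),R_z)_\psi$ vanishes for $b<d(z)$, and it is a line if $z\in\mathcal D$ and $b=l$. If $i\notin\supp(w_z^{-1}y)$, then $T_i^+:H^*(I(1),R_z)_\psi\to H^*(I(1),R_{z+w_z\omega_i})_\psi$ is bijective.
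\end{lem}
\begin{proof}
The first sentence is Lemma \ref{lem:local}(1),(3). Let $z'=z+w_z\omega_i$ and $A=\Delta\setminus\{i\}$. By \eqref{eq:T+}, the map $H^*(J_z,\sigma)\to H^*(J_{z'},\sigma)$ is induced by $\pr_A$ and the homomorphism $J_{z'}\to J_z$, $g\mapsto t_igt_i^{-1}$. By \eqref{eq:J}, this homomorphism maps $J_{z'}\cap\mathbf P_A^-(F)$ isomorphically onto $J_z\cap\mathbf P_A^-(F)$. Now apply Lemma \ref{lem:local}(2) to both groups.
\end{proof}

\subsection{The action of the $T_i$ on cohomology}
\begin{prop}\label{prop:cone}
There are generators $\xi_z$ of the lines $H^l(I(1),R_z)_\psi$, $z\in\mathcal D$, such that $T_i\xi_z=\xi_{z+y\omega_i}$ for all $i\in\Delta$.
\end{prop}
\begin{proof}
\emph{Step 1: a Hecke equivariant map.} We use the map to the universal principal series, as in \cite{BL} and \cite{Her2}. Let $\mathcal P$ be the space of locally constant functions $\varphi:G\to k$, compactly supported modulo $N^-$, with $\varphi(gan)=\lambda(\bar a)^{-1}\varphi(g)$ for $a\in\mathbf T(\Zp)$ and $n\in N^-$. The group $G$ acts by left translation, and $X$ acts by $(e^\nu\varphi)(g)=\varphi(gt^{-\nu})$. As an $I$-module, $\mathcal P$ is the direct sum of the spaces $\mathcal P(\tilde w)$ of functions supported on $I\tilde wN^-$, for $\tilde w\in X\rtimes W$.

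Define a $G$-map $\Sigma:V\to\mathcal P$ by letting $\Sigma(1\otimes v)$ be the function $\kappa n\mapsto\epsilon(\kappa^{-1}v)$ on $KN^-$, extended by zero. Then $\Sigma(1\otimes v^+)$ is supported on $N_0\mathbf T(\Zp)N^-$ and equals $1$ on $N_0$. By Proposition \ref{prop:T}(2), $T_i(1\otimes v^+)=\sum_{n\in N_0/N_{\omega_i}}nt_i\otimes v^+$. It follows that $\Sigma T_i=e^{\omega_i}\Sigma$.

The map $V\to k[X]$, $\phi\mapsto\sum_\mu(\Sigma\phi)(t^\mu\dot y)[\mu]$, is invariant under $N^*=yN^-y^{-1}$, and it turns $T_i$ into translation by $y\omega_i$. The group $\Gamma=I(1)\cap wNw^{-1}\cap N^*$ has dimension $l$. Restricting to $\Gamma$, we obtain
\[\mathcal S:H^l(I(1),V)_\psi\longrightarrow H^l(\Gamma,k[X])\simeq k[X],\]
which also turns $T_i$ into translation by $y\omega_i$. By Lemma \ref{lem:orbit}, its source is the direct sum of the lines indexed by $\mathcal D$. So it suffices to show that the line indexed by $z=\delta+\mu\in\mathcal D$ is mapped onto $k[\mu]$.

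\emph{Step 2: the coefficient of $[\mu]$ is non-zero.} The functional $\phi\mapsto(\Sigma\phi)(t^\mu\dot y)$ on $R_z$ only involves the cosets in $I(1)t^\mu K\cap N^*t^\mu K$. By the Iwahori decomposition and the inclusion $N\cap N^-K\subseteq K$, these form the orbit of $t^\mu K$ under $I(1)\cap N^*$. For $\beta\in w\Phi^-\cap y\Phi^-$ we have $\beta(z)<0$, so the corresponding root subgroup of $I(1)$ fixes $t^\mu K$. The cosets therefore form a single $\Gamma$-orbit.

Hence the coefficient of $[\mu]$ in $\mathcal S$ is, up to a non-zero scalar, the isomorphism of Lemma \ref{lem:local}(3) followed by corestriction from $\Gamma\cap t^\mu Kt^{-\mu}$ to $\Gamma$. This corestriction is bijective in the top degree $l$.

\emph{Step 3: the other coefficients vanish.} We show that $\Sigma$ maps $H^*(I(1),R_z)_\psi$ into $H^*(I(1),\mathcal P(t^\mu y))$.

Let $I^-\subset K$ be the Iwahori subgroup opposite to $I$. For $x\in W$ and $\tilde w\in X\rtimes W$, let $\mathcal V(\tilde w,x)$ be the part of $\ind_{I^-}^G(x\lambda)$ supported on $I\tilde wI^-$. Writing $\bar w$ for the image of $\tilde w$ in $W$, we have
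\[H^*(I(1),\mathcal V(\tilde w,x))=H^*(I(1)\cap\tilde wI^-\tilde w^{-1},k)\otimes\bar wx\lambda .\]
So Lemma \ref{lem:gen} gives
\begin{equation}\label{eq:van}
H^*(I(1),\mathcal V(\tilde w,x))_\psi=0\quad\text{unless }\bar wx=y.
\end{equation}

We can factor $\Sigma=\Sigma'\iota$ through $\ind_{I^-}^G\lambda$. Here $\iota(g\otimes v)=\sum_{\kappa\in K/I^-}g\kappa\otimes\epsilon(\kappa^{-1}v)$, and $\Sigma'(1\otimes1)$ is the function supported on $I^-N^-$ that equals $1$ on $I^-\cap N$. Let $\xi\in H^*(I(1),R_z)_\psi$. Since $\iota(R_z)\subseteq\bigoplus_{x\in W}\mathcal V(t^\mu x,1)$, \eqref{eq:van} shows that $\iota\xi$ lies in the cohomology of $\mathcal V(t^\mu y,1)$.

For dominant $\nu$, let $U_\nu$ be the Hecke operator of the double coset $I^-t^\nu I^-$:
\[U_\nu(g\otimes1)=\sum_{n\in(I^-\cap N)/t^\nu(I^-\cap N)t^{-\nu}}gnt^\nu\otimes1 .\]
As in Step 1, $\Sigma'U_\nu=e^\nu\Sigma'$. By the braid relations in the pro-$p$ Iwahori--Hecke algebra, a reduced decomposition of $t^\nu$ expresses $U_\nu$ as a composite of the operators attached to its factors. The operator of a length zero element $\tau$ maps $\mathcal V(\tilde w,x)$ to $\mathcal V(\tilde w\tau,\bar\tau^{-1}x)$. The operator of a simple affine reflection $s$ maps it to $\mathcal V(\tilde ws,\bar sx)\oplus\mathcal V(\tilde w,\bar sx)$. If $\bar wx=y$ then $\bar w\bar sx\ne y$, so by \eqref{eq:van} the second component is zero on $\psi$-parts of cohomology. Consequently $U_\nu\iota\xi$ lies in the cohomology of $\mathcal V(\tilde w,1)$, where $\tilde w=t^\mu yt^\nu$.

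Take $\nu$ so large that $\tilde w(I^-\cap N)\tilde w^{-1}\subseteq I$. Then $I\tilde wI^-N^-=I\tilde wN^-$, so $\Sigma'$ maps $\mathcal V(\tilde w,1)$ into $\mathcal P(\tilde w)$. Hence $\Sigma\xi=e^{-\nu}\Sigma'U_\nu\iota\xi$ lies in the cohomology of $\mathcal P(t^\mu y)$.
\end{proof}

\subsection{A basis for the space $\pi^{I(1)}$ when $f=1$}\label{sec:f=1}
\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Proposition \ref{prop:fil}, every character of $\TT$ in $\pi^{I(1)}$ is of the form $\psi=w(u\cdot\lambda)$ considered above. Fix one, and let $\Omega$ be a finite initial set. The resolution $\KK_\Omega$ gives a spectral sequence
\[E_1^{-a,b}=H^b(I(1),\KK_\Omega^{-a})_\psi\Longrightarrow H^{b-a}(I(1),\pi_\Omega)_\psi .\]

Filter each row by the apex. Consider the graded piece with apex $z^*$, and put $x=w_{z^*}$. By Lemma \ref{lem:orbit}, it is acyclic unless $S(z^*)\subseteq\supp(x^{-1}y)$. In that case its non-zero terms satisfy
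\[a\leq|S(z^*)|\leq\ell(x^{-1}y)\leq b-\ell(x^{-1}w).\]
So $a\geq b$ forces $x=w$ and $a=b=l$. Thus $E_2^{-l,l}$ is the only term of total degree $\leq0$ on the second page. The rows with $b<l$ vanish, so no differential leaves this term. We conclude that $(\pi_\Omega^{I(1)})_\psi\simeq E_2^{-l,l}$.

By Proposition \ref{prop:cone}, the row $b=l$ has a basis consisting of the $\xi_ze_D$ with $z\in\mathcal D$ and apex in $\Omega$. Its differential is
\[\xi_ze_D\mapsto\sum_{i\in D}\pm\,\xi_{z+y\omega_i}e_{D\setminus\{i\}} .\]
For $z\in\mathcal D$ and $i\notin S$, \eqref{eq:fix} shows that $i\in S(z)$ if and only if $z\in\mathcal D+y\omega_i$. Since $\mathcal D$ is stable under adding any $y\omega_{i'}$, the $\xi_ze_D$ with $S(z)\cup D\not\subseteq S$ span a subcomplex. It consists of the graded pieces with $S(z^*)\not\subseteq S$, and these are acyclic by \eqref{eq:fix} and the previous paragraph.

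In the quotient by this subcomplex, the lowest term has degree $-l$ and is spanned by the $\xi_ze_S$ with $S(z)\subseteq S$. The images of different $\xi_ze_S$ involve disjoint sets of basis vectors. Therefore $\dim(\pi_\Omega^{I(1)})_\psi$ is the number of $z\in\mathcal E$ with $z+w_z\omega_S\in\Omega$, where
\[\mathcal E=\{z\in\mathcal D:\ S(z)\subseteq S,\text{ and }S(z+y\omega_i)\not\subseteq S\text{ for all }i\in S\}.\]

Let $z\in\mathcal E$ and $z^*=z+w_z\omega_S$. Compare $\Omega=\{z':|z'|<|z^*|\}$ with $\Omega'=\Omega\cup\{z^*\}$. The dimension goes up by one, so some vector of $(\pi_{\Omega'}^{I(1)})_\psi$ has non-zero image in $\pi_{\Omega'}/\pi_\Omega$. By Proposition \ref{prop:fil}, this image is a combination of those $\theta_{u',z}$ for which $w_z(u'\cdot\lambda)=\psi$. Hence $w_z=w$, and after scaling the image is $\theta_{u,z}$.

Every $z$ with $w_z=w$ lies in $\mathcal D$. So $\mathcal E$ is exactly the set of $z$ with $w_z=w$ and $S(z)\subseteq S$ for which $(*)$ holds. The vectors just found are linearly independent by Proposition \ref{prop:fil}, and the dimension count shows that they span $(\pi^{I(1)})_\psi$.
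\end{proof}

\section{Admissibility and endomorphisms}\label{sec:conc}
\begin{proof}[Proof of Conclusion \ref{conc:main}]
(1) If $f>1$, any $u$ with support $\{i\}$ gives the infinitely many pairs $(u,\delta+m\omega_i)$, $m\geq0$.

Let $f=1$, and suppose that $i$ has a neighbor $i'$ in the Dynkin diagram. For $z=\delta+m\omega_i$ with $m\geq1$, the point $z+s_i\omega_i=z+\omega_i-\alpha_i^\vee$ is dominant, and $\alpha_{i'}$ exceeds $1$ on it. So $(s_i,z)$ satisfies $(*)$ for all $m\geq1$.

If the Dynkin diagram has no edges, then $S(z+w_zu\omega_i)\subseteq S(z)\cup\{i\}$. Thus $(*)$ forces $u=1$, and there are $|W|$ points $z$ with $S(z)=\varnothing$.

(2) Since $1\otimes v^+$ generates $\pi$, it suffices to show that the character $\lambda$ occurs only once in $\pi^{I(1)}$. Suppose that $w(u\cdot\lambda)=\lambda$ on $\TT$, and put $\gamma_j=u_j\cdot\lambda_j-w^{-1}\lambda_j\in\mathbb Z\Phi$, with $j$ taken modulo $f$. For each $r$ we then have $\sum_{j=0}^{f-1}p^j\gamma_{j+r}=(q-1)\nu_r$ with $\nu_r\in\mathbb Z\Phi$.

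The hypothesis gives $|\langle\gamma_j,\beta^\vee\rangle|<2(p-1)$, so $|\langle\nu_r,\beta^\vee\rangle|\leq1$ for all roots $\beta$. The root lattice contains no non-zero minuscule weight, so $\nu_r=0$ and $\gamma_r=p\nu_{r+1}-\nu_r=0$.

Thus $u_j(\lambda_j+\rho)=w^{-1}\lambda_j+\rho$. Comparing norms for a $W$-invariant form gives $(\lambda_j-w^{-1}\lambda_j,\rho)=0$. Hence $w$ fixes every $\lambda_j$, and $u=1$. As $\sum_j\lambda_j$ is regular, $w=1$. The only $z$ with $w_z=1$ and $S(z)=\varnothing$ is $\delta$.
\end{proof}

\begin{rem}\label{rem:ram}
The method needs the exactness of $\KK_S$, which is automatic for $\GL_2$ but can fail in higher rank outside our hypotheses. Gro\ss e-Kl\"onne notes in \cite[\S1]{GK} that it fails for the Steinberg weight of $\mathrm{PGL}_3(\mathbb F_p)$.

It also fails for $\GL_3$ over a ramified field with uniformizer $\varpi$, when $\lambda$ satisfies (A) and $\lambda_0$ is regular. Write the entries $(1,2)$, $(2,3)$, $(1,3)$ of an element of $N_0$, modulo $\varpi^2$, as $a_0+a_1\varpi$, $b_0+b_1\varpi$, $c_0+c_1\varpi$. Then $\sigma\subset C(N_0)$ contains $1,a_0,b_0,c_0$ and $a_0b_0$. Multiplying matrices shows that $c_1-a_0b_1$ lies in $C_{\omega_1}\cap C_{\omega_2}$, although it does not lie in $C_0=\sigma$. We do not know a basis of $\pi^{I(1)}$ in these cases.
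\end{rem}

\end{document}
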